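\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\hb}{\hat{\mathfrak{b}}}
\newcommand{\hn}{\hat{\mathfrak{n}}_{+}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\nc}{\mathbf{C}}
\newcommand{\nz}{\mathbf{Z}}
\newcommand{\nq}{\mathbf{Q}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{annihilating ideals and cartan products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use ordinary tensor products with integrable modules to give a short proof
of the theorem of I.~Frenkel and Malikov which matches the ideals of an affine
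vertex algebra with the submodules of a Weyl module of regular dominant highest
weight. Kazhdan-Lusztig tensoring is not needed.
\end{abstract}

\maketitle

\section{introduction}

The subject of this paper is the theorem on annihilating ideals of I.~Frenkel
and Malikov \cite[Theorem 5.3.1]{FM}. It identifies the ideals of the affine
vertex algebra $V_0^k$ with the submodules of a Weyl module $V_\lambda^k$, and
it is one of the inputs to Arakawa's classification of highest weight modules
over admissible affine vertex algebras \cite{Ar}. We prove it, for every simple
Lie algebra and every admissible level, from the block decomposition of
category $\co$ and textbook properties of vertex algebras.

Tensoring with an integrable module raises the level, so it cannot take $V_0^k$
to $V_\lambda^k$. Our idea is that it can take both of them to the same module
$V_\lambda^{k+n}$. In each of the two tensor products one factor is a vacuum
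module, and this makes annihilators easy to compute. We begin by recalling the
classical statement and the original proof of its affine version.

\subsection{The case of a simple Lie algebra.}
Let $\g$ be a complex simple Lie algebra, $M$ a Verma module with regular
dominant highest weight, and $U$ the quotient of $U(\g)$ by the kernel of the
central character of $M$. By a theorem of Joseph \cite{Jo} and of Bernstein and
S.~Gelfand \cite{BG}, the map $I\mapsto IM$ identifies the two-sided ideals of
$U$ with the submodules of $M$. The proof in \cite{BG} studies the functors of
tensoring with finite dimensional modules. Among their direct summands are
Jantzen's translation functors \cite{Ja}.

\subsection{The affine case.}
Write $\Omega(X)$ for the lattice of submodules of $X$. The ideals of $V_0^k$
are the elements of $\Omega(V_0^k)$. Suppose that $k+h^\vee\in\nq_{>0}$ and that
$(0,k)$ and $(\lambda,k)$ are regular dominant. The theorem of Frenkel and
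Malikov says that
\[
\Omega(V_0^k)\longrightarrow\Omega(V_\lambda^k),\qquad I\mapsto IV_\lambda^k,
\]
is an isomorphism of lattices.

Their proof uses the Kazhdan-Lusztig tensor product \cite{KL} at positive level.
It requires the associativity of this product, Weyl filtrations on products of
Weyl modules, and the rigidity of $V_\lambda^k$. From these one builds a
translation functor that preserves the level, shows that it is an equivalence,
and compares it with the action of fields by means of coinvariants. We know of
no other proof in the literature.

Our proof uses instead the {\em Cartan product} $A*B$ of two highest weight
modules, which is the submodule of $A\otimes B$ generated by the product of the
highest weight vectors. Put $\overline{B}=V_0^k/\Ann B$ for $B$ of level $k$.
There are two steps.

(a) The Cartan product with an integrable module $L_\mu^n$ matches the quotients
of $V_\lambda^k$ with those of $V_{\lambda+\mu}^{k+n}$
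(Corollary \ref{quotients}).

(b) If $A$ is a quotient of a vacuum module, then
$\overline{A*B}=A*\overline{B}$ (Proposition \ref{barproduct}).

By (a), the equation $B*L_0^n=A*L_\lambda^n$ defines a bijection between the
quotients $B$ of $V_\lambda^k$ and the quotients $A$ of $V_0^k$. By (b), this
bijection is $A=\overline{B}$, and the theorem follows.

Step (a) belongs to the known theory of translation functors that change the
level. They were introduced by Deodhar, Gabber and Kac \cite{DGK}, and
Lemmas \ref{weights} and \ref{verma} are special cases of results in
\cite[\S3]{KT}. For their relation to equivalences of blocks see \cite{Fi}. We
prove what we need directly, by the classical device of taking an extremal
coefficient of a singular vector. Lemmas \ref{onevector} and \ref{integrable}
are also known \cite{DL,FZ,LL}, and we include their proofs. Tensor products
have long been used to find modules over simple affine vertex algebras, see for
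example \cite{Ad}. What we believe to be new is the combination of (a) and (b)
to determine all the ideals.

The last section of \cite{FM} contains a separate result, on tilting functors at
negative level. We neither use nor reprove it; see \cite{St,CD} for later work
in that direction.

\section{preliminaries}

\subsection{ }\label{notation}
We fix notation and state the facts that are taken from the literature. The
facts about vertex algebras are listed in \ref{fields}.

The simple Lie algebra $\g$ has highest root $\theta$, dual Coxeter number
$h^\vee$ and set of dominant integral weights $P^+$. For $\lambda\in P^+$,
$V_\lambda$ is the simple $\g$-module of highest weight $\lambda$.

The affine Lie algebra is $\hg=\g[t,t^{-1}]\oplus\nc K\oplus\nc d$, with Borel
subalgebra $\hb\supset\hn$ and Weyl vector $\hat\rho$, as in \cite{Kac}. We put
$x_m=x\otimes t^m$, $\hg_{\geq}=\g[t]\oplus\nc K\oplus\nc d$ and
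$w\cdot\Lambda=w(\Lambda+\hat\rho)-\hat\rho$. Weights carry the usual partial
order. Every level that occurs below is rational and greater than $-h^\vee$.

The Verma module of highest weight $\Lambda$ is $M(\Lambda)$, and $L(\Lambda)$
is its simple quotient. We abbreviate $k\Lambda_0+\lambda$ to $(\lambda,k)$. For
$\lambda\in P^+$ the Weyl module $V_\lambda^k=\Ind_{\hg_{\geq}}^{\hg}V_\lambda$
has highest weight $(\lambda,k)$, and $L_\lambda^k$ is its simple quotient.

If $\mu\in P^+$ and $n$ is a positive integer with
$n\geq\langle\mu,\theta^\vee\rangle$, then $L_\mu^n$ is integrable. Its weight
multiplicities are then invariant under the affine Weyl group. The maximal
proper submodule of $V_0^n$ is generated by the singular vector
$(e_\theta)_{-1}^{n+1}\vac$, where $\vac$ is the vacuum and $e_\theta$ is a
highest root vector \cite[Corollary 10.4]{Kac}.

For a weight $\Lambda$, let $R^+(\Lambda)$ be the set of positive real roots
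$\alpha$ with $\langle\Lambda+\hat\rho,\alpha^\vee\rangle\in\nz$, and let
$W(\Lambda)$ be the group generated by the corresponding reflections. It is a
Coxeter group with positive roots $R^+(\Lambda)$ \cite[\S2]{KT}. We call
$\Lambda$ {\em regular dominant} if
$\langle\Lambda+\hat\rho,\alpha^\vee\rangle>0$ for all $\alpha\in R^+(\Lambda)$.
For $\Lambda=(\lambda,k)$ with $\lambda\in P^+$, this means that $\lambda$ is
interior to the fundamental alcove of $W(\Lambda)$, which is the hypothesis of
\cite{FM}; see Remark (i) in \ref{main}.

The category $\co$ is that of \cite[\S9.1]{Kac}. It is closed under subquotients
and tensor products, and each of its nonzero objects has a singular vector. Let
$\co^\Lambda$ consist of the modules whose simple subquotients all have highest
weight in $W(\Lambda)\cdot\Lambda$. We use the block decomposition
\cite{KK,DGK} in the form of \cite[Propositions 3.2, 3.3]{KT}:

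{\em At a non-critical level $M(\Lambda)\in\co^\Lambda$, and every $X\in\co$ is
uniquely a direct sum of submodules $p_\Lambda X\in\co^\Lambda$, one for each
orbit $W(\Lambda)\cdot\Lambda$.}

In particular the functors $p_\Lambda$ are exact.

Finally, induction from a subalgebra $\mathfrak a=\hb$ or $\hg_\geq$ is exact.
For an $\mathfrak a$-module $E$ and a $\hg$-module $L$, the inclusion of
$E\otimes L$ extends to the usual isomorphism
\begin{equation}\label{tensoridentity}
\Ind_{\mathfrak a}^{\hg}(E\otimes L)\cong(\Ind_{\mathfrak a}^{\hg}E)\otimes L .
\end{equation}

\subsection{A lemma on weights}

\begin{lemma}\label{weights}
Let $\Lambda$ be regular dominant and let $\eta$ be a weight of an integrable
module $L(\nu)$. If $y\cdot\Lambda+\eta=w\cdot(\Lambda+\nu)$ with
$y,w\in W(\Lambda)$, then $y=w$ and $\eta=w\nu$.
\end{lemma}

{\bf Proof.} First, $s\cdot\Lambda<\Lambda$ for every $s\neq1$ in $W(\Lambda)$.
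Indeed, choose $\alpha\in R^+(\Lambda)$ such that $ss_\alpha$ is shorter than
$s$. Then $s\alpha<0$, so
\[
s\cdot\Lambda=ss_\alpha\cdot\Lambda+
\langle\Lambda+\hat\rho,\alpha^\vee\rangle\,s\alpha<ss_\alpha\cdot\Lambda,
\]
and induction on the length applies. Now the hypothesis can be written as
\[
w^{-1}\eta=\nu+\bigl(\Lambda-(w^{-1}y)\cdot\Lambda\bigr).
\]
The left side is a weight of $L(\nu)$, so it is $\leq\nu$. The right side is
$>\nu$ unless $y=w$. Hence $y=w$ and $w^{-1}\eta=\nu$. $\qed$

\section{the cartan product}

\subsection{Definition}
A highest weight module $B$ will always come with a chosen generator $v_B$, and
we allow $B=0$. Thus $B$ is a quotient of a Verma module, and we call two
highest weight modules equal if they are the same quotient. We write $\Quot(B)$
for the set of quotients $B/N$, ordered by inclusion of the submodules $N$. It
is a copy of $\Omega(B)$.

{\bf Define} the Cartan product of highest weight modules $A$ and $B$ by
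\[
A*B=U(\hg)(v_A\otimes v_B)\subset A\otimes B .
\]
It is a highest weight module with generator $v_A\otimes v_B$. Its highest
weight is the sum of those of $A$ and $B$, and $A*B=B*A$.

\subsection{Weyl modules}

\begin{lemma}\label{weyl}
For $\lambda,\mu\in P^+$ one has $V_\lambda^k*L_\mu^n=V_{\lambda+\mu}^{k+n}$.
\end{lemma}

{\bf Proof.} The product of the highest weight vectors generates the
$\g$-module $V_{\lambda+\mu}\subset V_\lambda\otimes V_\mu$, which is killed by
$t\g[t]$. So $V_{\lambda+\mu}$ is a $\hg_\geq$-submodule of
$V_\lambda\otimes L_\mu^n$. Induce this inclusion to $\hg$ and apply
(\ref{tensoridentity}). $\qed$

\section{translation functors that raise the level}

\subsection{Definition}
Throughout this section $\Lambda$ is regular dominant and $L=L(\nu)$ is an
integrable module of positive level. Since $\nu$ is integral,
$W(\Lambda+\nu)=W(\Lambda)$.

{\bf Define}
\[
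T:\co^\Lambda\to\co^{\Lambda+\nu},\qquad TX=p_{\Lambda+\nu}(X\otimes L).
\]
This functor is exact. For $N\subset X$, the submodule $TN\subset TX$ is the
projection of $N\otimes L$ to $TX$. Hence $T$ commutes with arbitrary sums of
submodules.

Choose a basis $l_1,l_2,\dots$ of $L$ consisting of vectors of weights
$\eta_1,\eta_2,\dots$, ordered so that the height of $\nu-\eta_i$ does not
decrease. Let $F_i$ be the span of $l_1,\dots,l_i$, and $F_0=0$. Then
$\hn F_i\subset F_{i-1}$. For each $w\in W(\Lambda)$ there is exactly one index
$i(w)$ with $\eta_{i(w)}=w\nu$.

\begin{lemma}\label{verma}
$TM(w\cdot\Lambda)\cong M(w\cdot(\Lambda+\nu))$ for all $w\in W(\Lambda)$.
\end{lemma}

{\bf Proof.} By (\ref{tensoridentity}), the flag $(F_i)$ induces an exhaustive
increasing filtration of $M(w\cdot\Lambda)\otimes L$ with quotients
$M(w\cdot\Lambda+\eta_i)$. By Lemma \ref{weights}, $p_{\Lambda+\nu}$ kills all
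of these except the one with $i=i(w)$, which is $M(w\cdot(\Lambda+\nu))$.
$\qed$

\subsection{Singular vectors}

\begin{proposition}\label{singular}
For $X\in\co^\Lambda$ and $w\in W(\Lambda)$, the map
\[
T:\Hom_{\hg}(M(w\cdot\Lambda),X)\longrightarrow
\Hom_{\hg}(TM(w\cdot\Lambda),TX)
\]
is bijective.
\end{proposition}

{\bf Proof.} Write an element of $X\otimes L$ as a finite sum
$u=\sum u_i\otimes l_i$, and put $c(u)=u_{i(w)}$.

Let $u\in TX$ be a nonzero singular vector of weight $w\cdot(\Lambda+\nu)$, and
let $j$ be the largest index with $u_j\neq0$. For $e\in\hn$ we have
\[
0=eu\equiv(eu_j)\otimes l_j\pmod{X\otimes F_{j-1}} .
\]
So $u_j$ is a singular vector of $X$, and its weight is $y\cdot\Lambda$ for some
$y\in W(\Lambda)$. Then $y\cdot\Lambda+\eta_j=w\cdot(\Lambda+\nu)$, and
Lemma \ref{weights} gives $y=w$ and $j=i(w)$. We conclude that $c$ maps the
space of singular vectors of weight $w\cdot(\Lambda+\nu)$ in $TX$
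{\em injectively} to the space of singular vectors of weight $w\cdot\Lambda$ in
$X$.

Apply this first to $M(w\cdot\Lambda)$, with generator $v$. It shows that the
generator $u_w$ of the Verma module $TM(w\cdot\Lambda)$ can be scaled so that
$c(u_w)=v$. For general $X$, evaluation at $v$ and at $u_w$ identifies the two
Hom spaces with the two spaces of singular vectors. For
$f:M(w\cdot\Lambda)\to X$ we have
\[
c\bigl((Tf)(u_w)\bigr)=c\bigl((f\otimes1)u_w\bigr)=f(v).
\]
Thus $c\circ T$ is the identity. As $c$ is injective, $T$ is bijective. $\qed$

\subsection{Submodule lattices}

\begin{proposition}\label{lattice}
For $X\in\co^\Lambda$, the map $N\mapsto TN$ is an isomorphism of lattices
$\Omega(X)\to\Omega(TX)$.
\end{proposition}

{\bf Proof.} A nonzero object of $\co^\Lambda$ has a singular vector, so by
Proposition \ref{singular} it is not killed by $T$. If $TN\subset TN'$, then
$T((N+N')/N')=0$, and therefore $N\subset N'$. It remains to prove surjectivity.

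Given $Z\subset TX$, let $N$ be the sum of all submodules of $X$ that $T$ takes
into $Z$. Then $TN\subset Z$. Suppose that $Z/TN\subset T(X/N)$ is nonzero. It
has a singular vector, which by Lemma \ref{verma} gives a nonzero map
$TM(w\cdot\Lambda)\to Z/TN$ for some $w$. By Proposition \ref{singular} this map
is $Tf$ for a nonzero $f:M(w\cdot\Lambda)\to X/N$. Let $N'/N$ be the image of
$f$. By exactness $TN'/TN$ is the image of $Tf$, so $TN'\subset Z$. This
contradicts the choice of $N$. Hence $Z=TN$. $\qed$

\begin{corollary}\label{quotients}
Let $\lambda\in P^+$ be such that $(\lambda,k)$ is regular dominant, and let
$L_\mu^n$ be integrable with $n>0$. Then $B\mapsto B*L_\mu^n$ is an order
isomorphism
\[
\Quot(V_\lambda^k)\longrightarrow\Quot(V_{\lambda+\mu}^{k+n}).
\]
\end{corollary}

{\bf Proof.} Take $\Lambda=(\lambda,k)$ and $L=L_\mu^n$. By Lemma \ref{verma},
$TM(\Lambda)$ is generated by a vector of weight $\Lambda+\nu$. Such a vector is
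a multiple of the product of the highest weight vectors. By exactness,
$TB=B*L$ for every quotient $B$ of $M(\Lambda)$. Lemma \ref{weyl} now gives
$TV_\lambda^k=V_{\lambda+\mu}^{k+n}$ and
$(V_\lambda^k/N)*L=V_{\lambda+\mu}^{k+n}/TN$. Apply Proposition \ref{lattice}.
$\qed$

\section{annihilating ideals of weyl modules}

\subsection{Fields and annihilators}\label{fields}
The following facts can be found in \cite{FZ,LL}. The module $V_0^k$ is a vertex
algebra, and its modules are the smooth level $k$ modules over
$\g[t,t^{-1}]\oplus\nc K$. The field $Y(x_{-1}\vac,z)$ is the current
$x(z)=\sum x_mz^{-m-1}$. Any two fields are mutually local, and
\begin{equation}\label{commutator}
[x_m,Y(a,z)]=\sum_{j\geq0}\binom{m}{j}z^{m-j}\,Y(x_ja,z).
\end{equation}
By the Sugawara construction, the submodules of a highest weight module are the
same with or without $d$, and the ideals of $V_0^k$ are its $\hg$-submodules.
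Every quotient of $V_0^k$ is thus a vertex algebra, and in it
\begin{equation}\label{creation}
Y(a,z)\vac=e^{z\partial}a ,
\end{equation}
where $\partial$ is the translation operator.

Let $B$ be a highest weight module of level $k$, and let $I$ be an ideal of
$V_0^k$. The coefficients of the series $Y(a,z)b$, for $a\in I$ and $b\in B$,
span a submodule $IB$. The {\em annihilator}
\[
\Ann B=\{a\in V_0^k:\ Y(a,z)=0\text{ on }B\}
\]
is an ideal, and we put $\overline{B}=V_0^k/\Ann B$.

In \cite{FM} ideals are described inside the Lie algebra $U(\hg)_{loc}$ spanned
by the Fourier coefficients of all fields. An ideal of $U(\hg)_{loc}$ in the
sense of vertex algebras is the span $\Lie(I)$ of the coefficients of the fields
$Y(a,z)$, $a\in I$, for some $I\in\Omega(V_0^k)$. Since $\Lie(I)\vac=I$ and
$\Lie(I)B=IB$, the two descriptions are interchangeable.

\begin{lemma}\label{onevector}
If $Y(a,z)v_B=0$, then $a\in\Ann B$.
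\end{lemma}

{\bf Proof.} It suffices to show that $Y(a,z)b=0$ implies $Y(a,z)x_mb=0$ for all
$x$ and $m$. By locality, $(z-\zeta)^rY(a,z)x(\zeta)b=0$ for some $r$. The
powers of $\zeta$ in $Y(a,z)x(\zeta)b$ are bounded below. If this series were
nonzero, its lowest coefficient in $\zeta$ would be killed by $z^r$, which is
impossible. $\qed$

\begin{lemma}\label{integrable}
If $L_\mu^n$ is integrable with $n>0$, then $\overline{L_\mu^n}=L_0^n$.
\end{lemma}

{\bf Proof.} Put $L=L_\mu^n$ and $a=(e_\theta)_{-1}^{n+1}\vac$. The ideal
$\Ann L$ is proper and $a$ generates the maximal one, so we must show that
$a\in\Ann L$. The space $E=U(\g)a$ is killed by $t\g[t]$. By
(\ref{commutator}),
\begin{equation}\label{primary}
[x_m,Y(f,z)]=z^mY(x_0f,z)\qquad(f\in E).
\end{equation}
Hence the coefficients of the series $Y(f,z)b$, for $f\in E$ and $b\in L$, span
a submodule of $L$. As $L$ is simple, it is enough to show that this submodule
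is killed by the projection $\pi$ of $L$ onto its degree zero component $V_\mu$.

We have $\pi x_m=0$ for $m<0$, and $\pi$ commutes with $\g$. So (\ref{primary})
with $m<0$ reduces the claim $\pi Y(f,z)b=0$ to the case $b\in V_\mu$, and
(\ref{primary}) with $m=0$ reduces it further to $f=a$. Now
$Y(a,z)=e_\theta(z)^{n+1}$, and the modes of $e_\theta(z)$ commute. The positive
modes kill $b$ and the negative ones are killed by $\pi$. Therefore
$\pi Y(a,z)b=z^{-n-1}e_\theta^{n+1}b$, which is zero because
$\langle\mu,\theta^\vee\rangle\leq n$. $\qed$

\subsection{The annihilator of a Cartan product}
Let $\Delta:V_0^{k+l}\to V_0^k\otimes V_0^l$ be the $\hg$-homomorphism with
$\Delta\vac=\vac\otimes\vac$. By the universal property of $V_0^{k+l}$, it is a
homomorphism of vertex algebras. If $A$ and $B$ are smooth modules of levels $k$
and $l$, and $\Delta a=\sum a'\otimes a''$, then
\begin{equation}\label{diagonal}
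Y(a,z)=\sum Y(a',z)\otimes Y(a'',z)\quad\text{on }A\otimes B .
\end{equation}
Indeed, both sides define $V_0^{k+l}$-module structures, and they have the same
currents.

\begin{proposition}\label{barproduct}
Let $A$ be a quotient of $V_0^k$ and $B$ a highest weight module of level $l$.
Then $\overline{A*B}=A*\overline{B}$.
\end{proposition}

{\bf Proof.} The composite of $\Delta$ with the projection to
$A\otimes\overline{B}$ has image $A*\overline{B}$. We must show that its kernel
is $\Ann(A*B)$.

Let $a\in V_0^{k+l}$. Write its image in $A\otimes\overline{B}$ as
$\sum a_i\otimes b_i$, with the $a_i$ linearly independent. By (\ref{diagonal})
and (\ref{creation}),
\[
Y(a,z)(\vac\otimes v_B)=(e^{z\partial}\otimes1)\sum a_i\otimes Y(b_i,z)v_B .
\]
The operator $e^{z\partial}\otimes1$ is invertible on $(A\otimes B)((z))$. So
the left side vanishes if and only if $Y(b_i,z)v_B=0$ for all $i$. By
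Lemma \ref{onevector}, the first condition says that $a\in\Ann(A*B)$, and the
second says that all $b_i$ are zero in $\overline{B}$. $\qed$

\subsection{ }\label{main}
We can now prove the theorem of Frenkel and Malikov.

\begin{theorem}\label{maintheorem}
Let $k+h^\vee\in\nq_{>0}$ and $\lambda\in P^+$, and suppose that $(0,k)$ and
$(\lambda,k)$ are regular dominant. Then
\[
\omega:\Omega(V_0^k)\longrightarrow\Omega(V_\lambda^k),\qquad
I\mapsto IV_\lambda^k,
\]
is an isomorphism of lattices. Its inverse is $N\mapsto\Ann(V_\lambda^k/N)$.
\end{theorem}

{\bf Proof.} Choose a positive integer $n\geq\langle\lambda,\theta^\vee\rangle$.
Then $L_0^n$ and $L_\lambda^n$ are integrable. Corollary \ref{quotients} gives
three order isomorphisms:
\begin{align*}
\Quot(V_\lambda^k)&\to\Quot(V_\lambda^{k+n}), & B&\mapsto B*L_0^n,\\
\Quot(V_0^k)&\to\Quot(V_\lambda^{k+n}), & A&\mapsto A*L_\lambda^n,\\
\Quot(V_0^k)&\to\Quot(V_0^{k+n}), & A&\mapsto A*L_0^n.
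\end{align*}
By the first two, the equation
\[
B*L_0^n=A*L_\lambda^n
\]
defines an order isomorphism $B\mapsto A$ from $\Quot(V_\lambda^k)$ to
$\Quot(V_0^k)$. Apply Proposition \ref{barproduct} to each side of this
equation. The vacuum quotient is $L_0^n$ on the left and $A$ on the right. With
Lemma \ref{integrable} we get
\[
\overline{B}*L_0^n=\overline{B*L_0^n}=\overline{A*L_\lambda^n}
=A*\overline{L_\lambda^n}=A*L_0^n .
\]
The third map is injective, so $A=\overline{B}$.

We have shown that $\alpha(N)=\Ann(V_\lambda^k/N)$ defines an order isomorphism
$\alpha:\Omega(V_\lambda^k)\to\Omega(V_0^k)$. For every ideal $I$ and every
submodule $N$,
\[
IV_\lambda^k\subset N\iff I\subset\alpha(N)\iff\alpha^{-1}(I)\subset N .
\]
Hence $IV_\lambda^k=\alpha^{-1}(I)$, that is, $\omega=\alpha^{-1}$. $\qed$

\bigskip

Under the hypotheses of the theorem, $L_0^k$ and $L_\lambda^k$ are admissible in
the sense of Kac and Wakimoto \cite{KW}. Since $\omega$ takes the maximal proper
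ideal to the maximal proper submodule, we recover the corollary drawn in
\cite{FM}.

\begin{corollary}
The annihilator of the admissible representation $L_\lambda^k$ is the maximal
proper ideal of $V_0^k$. In particular, $L_\lambda^k$ is a module over the
simple vertex algebra $L_0^k$.
\end{corollary}

{\em Remarks.}
(i) Write $k+h^\vee=p/q$ in lowest terms. Let $r^\vee$ be the lacing number of
$\g$, $\theta_s$ its highest short root and $\rho$ its Weyl vector. For
$\lambda\in P^+$, the weight $(\lambda,k)$ is regular dominant exactly when
\[
\langle\lambda+\rho,\theta^\vee\rangle<p\quad\text{if }(q,r^\vee)=1,\qquad
\langle\lambda+\rho,\theta_s^\vee\rangle<p\quad\text{otherwise};
\]
see \cite[\S3]{Ar}. The alcove is written in \cite{FM} with $\theta$ only, and
in the second case it has to be read with $\theta_s^\vee$. No larger set of
weights is possible. Indeed, let $J$ be the maximal proper ideal at an
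admissible level $k$, and suppose that $(\lambda,k)$ is not regular dominant. By
the main theorem of \cite{Ar}, $J$ does not annihilate $L_\lambda^k$. Then
$JV_\lambda^k=V_\lambda^k$, and $\omega$ is not injective.

(ii) The proof also describes $IV_\lambda^k$ without reference to fields. For
any positive integer $n\geq\langle\lambda,\theta^\vee\rangle$, it is the unique
submodule $N\subset V_\lambda^k$ such that
$(V_\lambda^k/N)*L_0^n=(V_0^k/I)*L_\lambda^n$.

\end{document}
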